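\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{repmain}{Theorem \ref{main}}
\newtheorem*{repinv}{Theorem \ref{invariance}}
\newtheorem*{repquot}{Theorem \ref{quotient}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\coz}{coz}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\title{Reading the dimension of $K$ from $C(K)$: a short proof in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in {\sf ZFC} that for each $k\in\omega\cup\{\infty\}$ there is a connected compact Hausdorff space $K$ such that every compact Hausdorff space $L$ with $C(L)$ isomorphic to $C(K)$ has covering dimension $k$. G\l odkowski obtained such spaces from Jensen's diamond principle. Our space is a quotient of the \v{C}ech--Stone remainder of $[0,\infty)\times[0,1]^{k-1}$, and the proof uses only textbook results.
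\end{abstract}

\maketitle

\section{Introduction}

By Miljutin's theorem \cite{miljutin}, the Banach spaces $C([0,1]^k)$, $k\geq 1$, are all isomorphic to $C(\{0,1\}^\omega)$. Koszmider \cite{koszmider} found the first space $C(K)$ which is not isomorphic to any $C(L)$ with $L$ zero-dimensional. Pe\l czy\'nski then asked for a $k$-dimensional $K$ such that $C(K)\sim C(L)$ forces $\dim L\geq k$ (\cite[Problem 4]{survey}). G\l odkowski \cite[Theorem 6.9]{glodkowski} showed under Jensen's principle $\diamondsuit$ that one can even force $\dim L=k$, and asked whether this holds in {\sf ZFC} (\cite[Question 7.1]{glodkowski}). We give a simpler proof of his theorem. It needs no additional axiom, so it also answers this question.

\begin{repmain}
For each $k\in\omega\cup\{\infty\}$ there is a connected compact Hausdorff space $K$ of dimension $k$ such that $\dim L=k$ for every compact Hausdorff space $L$ with $C(L)\sim C(K)$.
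\end{repmain}

The proof in \cite{glodkowski} has two parts. One builds a separable connected $K$ such that every operator on $C(K)$ is a multiplication plus a weakly compact operator. It uses an inverse system of Koszmider's strong extensions, with $\diamondsuit$ guessing sequences of measures so that the extensions can be chosen to preserve the dimension. The other part, which extends work of Schlackow \cite{schlackow}, shows that $C(K)$ determines such a $K$ up to a finite set.

We keep the division into two parts, but ask less of the operators. Our condition, called property (W), is a sequential form of Koszmider's condition that all operators be weak multipliers. It turns out to be enough.

\begin{repinv}
If an infinite compact space $K$ has property {\rm(W)} and $C(L)\sim C(K)$, then $\dim L=\dim K$.
\end{repinv}

To see this we consider the weakly null sequences in $C(K)$ modulo the norm null ones. They form a space $C_0(K^\sharp)$, and the locally compact space $K^\sharp$ determines $\dim K$. An isomorphism of $C(L)$ onto $C(K)$ induces an isomorphism of $C_0(L^\sharp)$ onto $C_0(K^\sharp)$, which under (W) is given by a weight and a homeomorphism.

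For the construction we start from a familiar space which already has the right dimension, and glue pairs of its points.

\begin{repquot}
Every compact $F$-space $M$ with $|C(M)|=\cc$ has a continuous image $K$ with property {\rm(W)} such that $\dim K=\dim M$.
\end{repquot}

The reason this works is that, on an $F$-space, a bounded function which is continuous outside one fibre of a map into $\R^n$ can be made continuous by changing it on that fibre. We always have $\cc$ fibres to choose from, so we can avoid the points glued so far. This one observation both supplies the infinite sums needed for (W) and bounds the dimension. Inverse limits, strong extensions, the guessing of measures and Fredholm theory are not needed.

The way of eliminating operators is Koszmider's \cite{koszmider}: one adds sums of disjoint functions while promising not to separate certain sets, and then applies Rosenthal's lemma and an uncountable family of disjoint error sets. Recursions of this kind go back to Haydon \cite{haydon}. Spaces with few operators have been obtained as continuous images of a fixed extremally disconnected space in \cite{large,KSS}; see also Plebanek's {\sf ZFC} construction \cite{plebanek}. We borrow these ideas, but no result of these papers or of \cite{glodkowski} enters the proof.

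Section \ref{notation} fixes the notation. In Section \ref{dimension} we recall some dimension theory and introduce $K^\sharp$. Theorem \ref{invariance} is proved in Section \ref{operators}. Section \ref{extensions} deals with $F$-spaces, and Section \ref{construction} contains the construction and the proof of the main theorem. We close with some remarks.

\section{Notation and terminology}\label{notation}

Topological spaces are Hausdorff, Banach spaces are real, and operators are linear and bounded. The symbol $\sim$ denotes isomorphism of Banach spaces, $\dim$ is the covering dimension, and $\cc=2^\omega$. We write $|\cdot|$ for the Euclidean norm, $S^n$ for the unit sphere of $\R^{n+1}$, and $\|f\|=\sup_x|f(x)|$. The set of continuous functions from $K$ to $[0,1]$ is $C_I(K)$. A cozero set is a set of the form $\coz f=\{x:f(x)\neq0\}$ with $f$ continuous. Functions are disjoint if their cozero sets are disjoint. Infinite sums of functions are taken pointwise.

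We use two standard facts without comment. A bounded sequence in $C(K)$ is weakly null if and only if it tends to $0$ pointwise. For a locally compact $X$, each closed ideal of $C_0(X)$ consists of all the functions which vanish on some closed set.

\subsection*{Radon measures}
Functionals on $C(K)$ are identified with Radon measures, $|\mu|$ is the variation of $\mu$, and $\delta_x$ is the point mass at $x$. The first theorem below is Grothendieck's criterion for weak compactness combined with the Dunford--Pettis property of $C(K)$. The second is Rosenthal's lemma.

\begin{theorem}[{\cite{grothendieck}; see \cite[Sections 5.3, 5.4]{AK}}]\label{groth}
Let $(\nu_n)$ be a bounded sequence of Radon measures on a compact space $K$. Suppose that $\int f_n\,d\nu_n\not\to0$ for some weakly null sequence $(f_n)$ in $C(K)$. Then there are $n_0<n_1<\dots$ and pairwise disjoint open sets $U_j$ with $\inf_j|\nu_{n_j}|(U_j)>0$.
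\end{theorem}

\begin{theorem}[{\cite[p.~82]{diestel}}]\label{rosenthal}
Let $(\lambda_n)$ be a bounded sequence of non-negative Radon measures on a compact space, let $(U_n)$ be pairwise disjoint open sets, and let $\eta>0$. Then there is an infinite $N\subseteq\omega$ such that $\sum_{m\in N\setminus\{n\}}\lambda_n(U_m)<\eta$ for all $n\in N$.
\end{theorem}

\section{Covering dimension}\label{dimension}

Besides the equality $\dim[0,1]^n=n$, we need the following classical results.

\begin{theorem}[{\cite[Section 3.1]{engelking}}]\label{basic}
Let $X$ be a normal space and $n\in\omega$.
\begin{enumerate}
\item If $F\subseteq X$ is closed, then $\dim F\leq\dim X$.
\item If $X$ is a countable union of closed sets of dimension at most $n$, then $\dim X\leq n$.
\item If a closed set $E\subseteq X$ and all closed sets disjoint from $E$ have dimension at most $n$, then $\dim X\leq n$.
\item $\dim\beta X=\dim X$.
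\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Chapter 3]{pears}}]\label{maps}
For a compact space $X$ and $n\in\omega$ the following are equivalent:
\begin{enumerate}
\item $\dim X\leq n$;
\item every continuous map from a closed subset of $X$ into $S^n$ has a continuous extension $X\to S^n$;
\item for every continuous $f:X\to\R^{n+1}$ there is a continuous $g:X\to\R^{n+1}$ without zeros such that $\|f-g\|<1$.
\end{enumerate}
\end{theorem}

Call a continuous map $f:X\to\R^n$ \emph{stable} if every continuous $g:X\to\R^n$ with $\|f-g\|<1$ has a zero. Thus, for $n\geq1$, a compact space has dimension at least $n$ if and only if it admits a stable map into $\R^n$.

A stable map $f$ can be replaced by the stable map $f'=f/\max(1,|f|)$, whose norm is at most $1$. Indeed, if $\|g-f'\|<1$, then $f+g-f'$ has a zero $x$. At this point $|f(x)|<1$, so $f(x)=f'(x)$ and $g(x)=0$.

\begin{lemma}\label{remainder}
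Let $n\geq1$ and let $X$ be the topological sum of compact spaces $F_j$, $j\in\omega$, with $\dim F_j\geq n$. Then $\dim(\beta X\setminus X)\geq n$.
\end{lemma}

\begin{proof}
Choose stable maps $F_j\to\R^n$ of norm at most $1$, and let $f:\beta X\to\R^n$ be their common continuous extension. We check that $f$ is stable on $\beta X\setminus X$. Let $g$ be continuous on $\beta X\setminus X$ with $|f-g|<1$ there, and extend $g$ to $\beta X$ by Tietze's theorem. The compact set $\{|f-g|\geq1\}$ lies in $X$, so it meets only finitely many $F_j$. Each of the remaining $F_j$ contains a zero of $g$, and these zeros accumulate at a zero of $g$ in $\beta X\setminus X$.
\end{proof}

Let $K$ be compact. We identify a bounded sequence $\mathbf f=(f_n)$ in $C(K)$ with the continuous function on $\beta(\omega\times K)$ for which $\mathbf f(n,x)=f_n(x)$. The weakly null sequences form a closed ideal $\mathcal N(K)$ of $C(\beta(\omega\times K))$. Hence they are exactly the functions vanishing on some closed set $H_K$. This set misses $\omega\times K$, since $\mathcal N(K)$ contains all eventually zero sequences.

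\begin{definition}
$K^\sharp=\beta(\omega\times K)\setminus\big((\omega\times K)\cup H_K\big)$.
\end{definition}

The space $K^\sharp$ is open in the compact remainder of $\omega\times K$, so it is locally compact. Tietze's theorem, applied to this remainder, gives the first of the equalities
\begin{equation}\label{sharp}
C_0(K^\sharp)=\{\mathbf f|K^\sharp:\mathbf f\in\mathcal N(K)\},
\qquad
\|\mathbf f|K^\sharp\|=\limsup_n\|f_n\|.
\end{equation}
The second holds for $\mathbf f\in\mathcal N(K)$ because both sides equal the maximum of $|\mathbf f|$ on the remainder.

\begin{lemma}\label{sharp-dim}
Let $K$ be compact and $n\geq1$. Then $\dim K\geq n$ if and only if $K^\sharp$ has a compact subset of dimension at least $n$.
\end{lemma}

\begin{proof}
By Theorem \ref{basic}, compact subsets of $K^\sharp$ have dimension at most
\[
\dim\beta(\omega\times K)=\dim(\omega\times K)=\dim K.
\]

Conversely, suppose that $\dim K\geq n$. Let $E$ be the set of points of $K$ all of whose closed neighbourhoods have dimension at least $n$. By compactness and Theorem \ref{basic}(1),(2), each closed set disjoint from $E$ has dimension at most $n-1$. So $E$ is infinite, by Theorem \ref{basic}(3). Hence there are pairwise disjoint open sets $V_j$, $j\in\omega$, each meeting $E$, and closed sets $F_j\subseteq V_j$ with $\dim F_j\geq n$. Take $e_j\in C_I(K)$ equal to $1$ on $F_j$ and to $0$ outside $V_j$. Then $\mathbf e=(e_j)\in\mathcal N(K)$.

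The set $X=\bigcup_j\{j\}\times F_j$ is closed in the normal space $\omega\times K$. Therefore its closure in $\beta(\omega\times K)$ is $\beta X$, and $\beta X\setminus X$ misses $\omega\times K$. Since $\mathbf e=1$ on $\beta X$, the compact set $\beta X\setminus X$ lies in $K^\sharp$. Its dimension is at least $n$ by Lemma \ref{remainder}.
\end{proof}

\section{Spaces $C(K)$ whose operators are weak multipliers}\label{operators}

\begin{definition}
A compact space $K$ has \emph{property {\rm(W)}} if for every operator $R$ on $C(K)$, every weakly null sequence $(f_n)$ in $C(K)$ and every sequence $(x_n)$ in $K$,
\[
f_n(x_n)\to0\quad\text{implies}\quad (Rf_n)(x_n)\to0.
\]
\end{definition}

Koszmider's definition of a weak multiplier \cite{koszmider} is the same implication for bounded disjoint sequences with $f_n(x_n)=0$.

Throughout this section $K$ is an infinite compact space with property (W), $L$ is compact, and $T:C(L)\to C(K)$ is an isomorphism. The first lemma is a form of the known fact that such a $C(K)$ is a Grothendieck space (cf.\ \cite{koszmider,schlackow}).

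\begin{lemma}\label{diagonal}
If $(\rho_n)$ is weak$^*$ null in $C(K)^*$ and $(f_n)$ is weakly null in $C(K)$, then $\rho_n(f_n)\to0$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $\inf_n|\rho_n(f_n)|>0$. Choose pairwise disjoint $e_j\in C_I(K)$ and points $z_j$ with $e_j(z_j)=1$. Since $f_n\to0$ pointwise, there are $n_0<n_1<\dots$ such that $f_{n_j}(z_j)\to0$. For each $f\in C(K)$ the series
\[
Rf=\sum_j\rho_{n_j}(f)e_j
\]
converges uniformly, and this defines an operator on $C(K)$. But $(Rf_{n_j})(z_j)=\rho_{n_j}(f_{n_j})$ does not tend to $0$, contrary to (W).
\end{proof}

\begin{lemma}\label{product}
Let $(h_n)$ and $(u_n)$ be weakly null in $C(L)$, and let $x_n\in K$. If $(Th_n)(x_n)\to0$, then $T(u_nh_n)(x_n)\to0$.
\end{lemma}

\begin{proof}
Define $\rho_n\in C(K)^*$ by $\rho_n(f)=T(T^{-1}f\cdot h_n)(x_n)$. For a fixed $f$, apply (W) to the operator $g\mapsto T(T^{-1}f\cdot T^{-1}g)$ and the weakly null sequence $(Th_n)$. This gives $\rho_n(f)\to0$. By Lemma \ref{diagonal} we get $T(u_nh_n)(x_n)=\rho_n(Tu_n)\to0$.
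\end{proof}

\begin{proposition}\label{homeomorphic}
The spaces $K^\sharp$ and $L^\sharp$ are homeomorphic.
\end{proposition}

\begin{proof}
Applied termwise, $T$ maps $\mathcal N(L)$ onto $\mathcal N(K)$. By \eqref{sharp}, the formula
\[
S(\mathbf h|L^\sharp)=(Th_n)_{n\in\omega}|K^\sharp
\]
therefore defines an isomorphism $S$ of $C_0(L^\sharp)$ onto $C_0(K^\sharp)$.

Fix $p\in K^\sharp$. We claim that the closed hyperplane $\{h:(Sh)(p)=0\}$ is an ideal of $C_0(L^\sharp)$. Suppose that $(Sh)(p)=0$ and $|S(uh)(p)|>\varepsilon>0$, and represent $h,u$ by weakly null sequences $(h_n),(u_n)$. Every neighbourhood of $p$ in $\beta(\omega\times K)$ meets $\{n\}\times K$ for infinitely many $n$. So there are $n_0<n_1<\dots$ and $x_j\in K$ with
\[
|(Th_{n_j})(x_j)|<2^{-j},\qquad |T(u_{n_j}h_{n_j})(x_j)|>\varepsilon.
\]
This contradicts Lemma \ref{product} and proves the claim.

A closed ideal of codimension one is the kernel of a point evaluation. Hence there are $\varphi(p)\in L^\sharp$ and $w(p)\in\R$ such that
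\[
(Sh)(p)=w(p)\,h(\varphi(p))\qquad\text{for all }h\in C_0(L^\sharp).
\]
Moreover $|w(p)|=\|S^*\delta_p\|\geq\gamma$, where $\gamma=1/\|S^{-1}\|$.

The rest is the usual argument for weighted composition operators. We have $\varphi^{-1}(\coz h)=\coz Sh$, so $\varphi$ is continuous. It is injective because $S$ is onto, and it has dense range because $S$ is injective. If $F\subseteq L^\sharp$ is compact, choose $h\in C_0(L^\sharp)$ equal to $1$ on $F$; then $\varphi^{-1}(F)$ is a closed subset of the compact set $\{|Sh|\geq\gamma\}$. So $\varphi$ is a proper map between locally compact spaces, and hence a closed map. It follows that $\varphi$ is a homeomorphism onto $L^\sharp$.
\end{proof}

\begin{theorem}\label{invariance}
If an infinite compact space $K$ has property {\rm(W)} and $C(L)\sim C(K)$, then $\dim L=\dim K$.
\end{theorem}

\begin{proof}
Both spaces are non-empty. By Proposition \ref{homeomorphic} and Lemma \ref{sharp-dim}, for each $n\geq1$ we have $\dim K\geq n$ if and only if $\dim L\geq n$.
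\end{proof}

\section{Extensions of functions on $F$-spaces}\label{extensions}

A compact space $M$ is an \emph{$F$-space} if every bounded continuous real function on a cozero subset of $M$ extends continuously to $M$. By a theorem of Gillman and Henriksen, $\beta X\setminus X$ is a compact $F$-space whenever $X$ is locally compact and $\sigma$-compact (\cite[14.27]{GJ}).

\begin{lemma}\label{start}
For $1\leq k\leq\infty$ there is a connected compact $F$-space $M$ with $\dim M=k$ and $|C(M)|=\cc$.
\end{lemma}

\begin{proof}
Let $Y=[0,1]^{k-1}$, or $Y=[0,1]^\omega$ if $k=\infty$. Put $X=[0,\infty)\times Y$ and $M=\beta X\setminus X$. This $F$-space is connected, being the intersection of the decreasing sequence of continua $\overline{[j,\infty)\times Y}$. Every member of $C(M)$ extends to the separable space $\beta X$, so $|C(M)|=\cc$. By Theorem \ref{basic}, $\dim M\leq\dim X\leq k$. Finally, $X$ contains a closed copy of $\omega\times[0,1]\times Y$, whose remainder is a closed subspace of $M$. So $\dim M\geq k$ by Lemma \ref{remainder}.
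\end{proof}

The next lemma will keep the dimension from rising. It rests on a polar decomposition, familiar for real and complex functions on $F$-spaces (cf.\ \cite[14.25]{GJ}, \cite{pedersen}).

\begin{lemma}\label{perturb}
Let $M$ be a compact $F$-space with $\dim M\leq k<\infty$. Let $f:M\to\R^{k+1}$ be continuous and let $D\subseteq M$ satisfy $|D|<\cc$. Then there is a continuous $g:M\to\R^{k+1}$ without zeros such that $\|f-g\|<1$, and $g(p)=g(q)$ whenever $p,q\in D$ and $f(p)=f(q)$.
\end{lemma}

\begin{proof}
Pick $v\in\R^{k+1}\setminus f[D]$ with $|v|<1/2$. The map $(f-v)/|f-v|$ is continuous on the cozero set $U=\{f\neq v\}$, which contains $D$. Since $M$ is an $F$-space, this map extends continuously to $\overline U$, still with values in $S^k$. By Theorem \ref{maps} it extends further to a continuous $s:M\to S^k$. Then $f-v=|f-v|s$ on all of $M$. Put
\[
g=f-v+\tfrac12s=\big(|f-v|+\tfrac12\big)s.
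\]
Clearly $g$ has no zeros and $\|f-g\|\leq|v|+1/2<1$. For $p\in U$ the value $g(p)$ depends only on $f(p)$.
\end{proof}

The same idea lets us sum disjoint functions, with errors confined to pairwise disjoint sets.

\begin{lemma}\label{sums}
Let $M$ be a compact $F$-space and let $g_n\in C_I(M)$, $n\in\omega$, be pairwise disjoint. There are infinite sets $a_t\subseteq\omega$ and pairwise disjoint sets $Z_t\subseteq M$, for $t\in[0,1]$, such that for every $t$ and every $b\subseteq a_t$ some $s\in C(M)$ agrees with $\sum_{n\in b}g_n$ outside $Z_t$.
\end{lemma}

\begin{proof}
Let $(r_n)$ enumerate the rationals in $[0,1]$, and choose infinite sets $a_t$ so that $(r_n)_{n\in a_t}$ converges to $t$. The disjoint union $\bigcup_n\coz g_n$ is a cozero set. Hence there are $g,h\in C(M)$ such that $g\geq0$ and
\[
g=g_n,\quad h=r_n\qquad\text{on }\coz g_n,\text{ for each }n.
\]
The sets $Z_t=\{g>0\}\cap\{h=t\}$ are pairwise disjoint.

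Let $b\subseteq a_t$ and $\sigma=\sum_{n\in b}g_n$, so that $0\leq\sigma\leq g$. For each $\varepsilon>0$ the open set $\{|h-t|>\varepsilon\}$ meets $\coz g_n$ for only finitely many $n\in b$. Thus $\sigma$ is continuous on the cozero set $\{h\neq t\}$, and agrees there with some $s'\in C(M)$. The function $s=\min(|s'|,g)$ equals $\sigma$ both on $\{h\neq t\}$ and on $\{g=0\}$.
\end{proof}

\section{The main construction}\label{construction}

Fix a compact $F$-space $M$ with $|C(M)|=\cc$, and put $k=\dim M$. Picking a point in each non-empty cozero set, we get a dense set $Q\subseteq M$ with $|Q|\leq\cc$.

Call a sequence $(g_n,x_n)_{n\in\omega}$ \emph{admissible} if the $g_n\in C_I(M)$ are pairwise disjoint, $x_n\in Q$, and $g_m(x_n)=0$ for all $m,n$. For each admissible sequence we fix, once and for all, sets $a_t$ and $Z_t$ as in Lemma \ref{sums}.

\begin{proposition}\label{algebra}
There is a closed subalgebra $A\subseteq C(M)$ which contains the constants and has the following properties.
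\begin{enumerate}
\item For every integer $j$ with $1\leq j\leq k$, some stable map $M\to\R^j$ has all its coordinates in $A$.
\item If $k<\infty$, then for every $f\in A^{k+1}$ there is $g\in A^{k+1}$ without zeros such that $\|f-g\|<1$.
\item Let $(g_n,x_n)$ be admissible, with all $g_n\in A$. Then for uncountably many $t\in[0,1]$ there are $b\subseteq\omega$, $s\in A$ and points
\[
p\in\overline{\{x_n:n\in b\}},\qquad q\in\overline{\{x_n:n\notin b\}}
\]
such that $s=\sum_{n\in b}g_n$ outside $Z_t$, and $f(p)=f(q)$ for all $f\in A$.
\end{enumerate}
\end{proposition}

We say that a map $f$ on $M$ \emph{respects} a set $P\subseteq M\times M$ if $f(p)=f(q)$ for all $(p,q)\in P$.

\begin{construction}
A \emph{task} is either an admissible sequence or, if $k<\infty$, a continuous map $M\to\R^{k+1}$. There are at most $\cc^\omega=\cc$ tasks. List them as $(\tau_\alpha)_{\alpha<\cc}$, with each task repeated uncountably many times.

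For $\alpha<\cc$ we define increasing sets $\mathcal F_\alpha\subseteq C(M)$ and $P_\alpha\subseteq M\times M$, of cardinality at most $|\alpha|+\omega$, so that
\begin{equation}\label{invariant}
\text{every member of $\mathcal F_\alpha$ respects $P_\alpha$.}
\end{equation}
For each integer $1\leq j\leq k$ choose a stable map $M\to\R^j$. Let $\mathcal F_0$ consist of the coordinates of these maps, and let $P_0=\varnothing$. At limit stages take unions. Given $\mathcal F_\alpha$ and $P_\alpha$, let $D$ be the set of points which occur in the pairs from $P_\alpha$. Then $|D|<\cc$.

\smallskip
\emph{Case 1: $\tau_\alpha$ is a map $f$ which respects $P_\alpha$.} The map $g$ given by Lemma \ref{perturb} for $f$ and $D$ also respects $P_\alpha$. Add its coordinates to $\mathcal F_\alpha$ to obtain $\mathcal F_{\alpha+1}$, and put $P_{\alpha+1}=P_\alpha$.

\smallskip
\emph{Case 2: $\tau_\alpha$ is an admissible sequence $(g_n,x_n)$ and every $g_n$ respects $P_\alpha$.} The sets $Z_t$ are pairwise disjoint, so fewer than $\cc$ of them meet $D\cup\{x_n:n\in\omega\}$. Choose $t=t_\alpha$, not used at any earlier stage, such that $Z_t$ misses this set.

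Extend $n\mapsto x_n$ to a continuous map $\xi:\beta a_t\to M$, and consider
\[
\beta a_t\ni u\longmapsto\big(f(\xi(u))\big)_{f\in\mathcal F_\alpha}\in\R^{\mathcal F_\alpha}.
\]
The compact space $\beta a_t$ has weight $\cc$, while $\R^{\mathcal F_\alpha}$ has smaller weight. So this continuous map takes the same value at two distinct ultrafilters $u,v$. Choose $b\subseteq a_t$ with $b\in u$ and $b\notin v$, and put
\[
p=\xi(u)\in\overline{\{x_n:n\in b\}},\qquad
q=\xi(v)\in\overline{\{x_n:n\in a_t\setminus b\}}.
\]
By Lemma \ref{sums} there is $s\in C(M)$ equal to $\sum_{n\in b}g_n$ outside $Z_t$. Put
\[
\mathcal F_{\alpha+1}=\mathcal F_\alpha\cup\{s\},\qquad P_{\alpha+1}=P_\alpha\cup\{(p,q)\}.
\]
We check \eqref{invariant}. Each member of $\mathcal F_\alpha$ has equal values at $p$ and $q$ by the choice of $u,v$. The function $s$ respects $P_\alpha$, since it equals $\sum_{n\in b}g_n$ on $D$. It also equals this sum at every $x_n$, where the sum is $0$. Hence $s(p)=s(q)=0$.

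\smallskip
If neither case applies, we add nothing.
\end{construction}

\begin{proof}[Proof of Proposition \ref{algebra}]
Let $A$ consist of all $f\in C(M)$ which respect $\bigcup_{\alpha<\cc}P_\alpha$. This is a closed subalgebra containing the constants. By \eqref{invariant} it contains every $\mathcal F_\alpha$, and in particular (1) holds. A task whose functions all lie in $A$ falls under Case 1 or Case 2 each time it is listed. This gives (2) and, as the numbers $t_\alpha$ are distinct, also (3).
\end{proof}

\begin{theorem}\label{quotient}
Every compact $F$-space $M$ with $|C(M)|=\cc$ has a continuous image $K$ with property {\rm(W)} such that $\dim K=\dim M$.
\end{theorem}

\begin{proof}
Let $A$ be as in Proposition \ref{algebra}, and let $K$ be the image of $M$ under the map $\pi(x)=(f(x))_{f\in A}$. By the Stone--Weierstrass theorem, $A=\{f\circ\pi:f\in C(K)\}$. If $f\circ\pi$ is stable on $M$, then $f$ is stable on $K$. So Proposition \ref{algebra}(1),(2) and Theorem \ref{maps} give $\dim K=k$.

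Suppose that (W) fails. Then there are an operator $R$ on $C(K)$, a weakly null sequence $(f_n)$ and points $y_n\in K$ such that $f_n(y_n)\to0$ but $(Rf_n)(y_n)\not\to0$. Since $\pi[Q]$ is dense in $K$, we may move each $y_n$ slightly and assume that $y_n=\pi(x_n)$ with $x_n\in Q$. Put
\[
\mu_n=R^*\delta_{y_n},\qquad \nu_n=\mu_n-\mu_n(\{y_n\})\delta_{y_n}.
\]
These measures are uniformly bounded, and
\[
\int f_n\,d\nu_n=(Rf_n)(y_n)-\mu_n(\{y_n\})f_n(y_n)\not\to0.
\]
By Theorem \ref{groth}, after passing to a subsequence, there are $\eta\in(0,1)$ and pairwise disjoint open sets $U_n$ with $|\nu_n|(U_n)>6\eta$. Removing $y_n$ from $U_n$, we get $y_n\notin U_n$ and $|\mu_n|(U_n)>6\eta$. By regularity, some continuous function of norm at most $1$ vanishes outside $U_n$ and has $\mu_n$-integral greater than $6\eta$. Its positive or its negative part is a function $g_n\in C_I(K)$ with
\begin{equation}\label{large}
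\coz g_n\subseteq U_n,\qquad\Big|\int g_n\,d\mu_n\Big|>3\eta.
\end{equation}
By Theorem \ref{rosenthal}, after passing to a further subsequence,
\begin{equation}\label{small}
\sum_{m\neq n}\big(|\mu_n|+\delta_{y_n}\big)(U_m)<\eta\qquad\text{for all }n.
\end{equation}
As $\eta<1$, no $y_n$ lies in any $U_m$. Hence $(g_n\circ\pi,x_n)$ is admissible.

For each of the uncountably many $t$ from Proposition \ref{algebra}(3), let $b_t$ be the corresponding set and $s_t\circ\pi$ the corresponding function, where $s_t\in C(K)$. The Borel sets
\[
B_t=\Big\{y\in K:s_t(y)\neq\sum_{m\in b_t}g_m(y)\Big\}
\]
are pairwise disjoint, because $\pi^{-1}(B_t)\subseteq Z_t$. So we can fix $t$ such that $|\mu_n|(B_t)=0$ for all $n$. By dominated convergence,
\[
(Rs_t)(y_n)=\int s_t\,d\mu_n=\sum_{m\in b_t}\int g_m\,d\mu_n.
\]
By \eqref{large} and \eqref{small}, the function $f=|Rs_t|\circ\pi\in A$ satisfies $f(x_n)>2\eta$ for $n\in b_t$ and $f(x_n)<\eta$ for $n\notin b_t$. For the points $p,q$ which correspond to $t$ we obtain $f(p)\geq2\eta$ and $f(q)\leq\eta$. This contradicts $f(p)=f(q)$.
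\end{proof}

\begin{theorem}\label{main}
For each $k\in\omega\cup\{\infty\}$ there is a connected compact Hausdorff space $K$ of dimension $k$ such that $\dim L=k$ for every compact Hausdorff space $L$ with $C(L)\sim C(K)$.
\end{theorem}

\begin{proof}
If $k=0$, take a one-point space. Otherwise apply Theorem \ref{quotient} to the space $M$ from Lemma \ref{start}. The resulting $K$ is connected, has property (W), and has dimension $k\geq 1$. In particular it is infinite, so Theorem \ref{invariance} applies.
\end{proof}

\section{Remarks and questions}

In \cite{glodkowski} an operator $R$ is called a weak multiplier if $R^*=gI+V$, with $g$ a bounded Borel function and $V$ weakly compact. If all operators on $C(K)$ have this form, then $K$ has property (W). Indeed,
\[
(Rf_n)(x_n)=g(x_n)f_n(x_n)+(V\delta_{x_n})(f_n),
\]
and for weakly null $(f_n)$ the last term tends to $0$ by the Dunford--Pettis property. Question 7.4 of \cite{glodkowski} asks whether such a $C(K)$ determines $K$ up to a finite set. Theorem \ref{invariance} shows that it does determine $\dim K$, with no assumption of separability or connectedness.

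On the way to the main theorem, \cite[Theorem 6.8]{glodkowski} secures two further properties under $\diamondsuit$: the space $K$ is separable, and each operator on $C(K)$ is a multiplication by a continuous function plus a weakly compact operator. Our proof needs neither, and we do not claim them for our space. Thus \cite[Question 7.2]{glodkowski}, which asks for both in {\sf ZFC}, is not settled here. Nor is the following weaker question.

\begin{question}
Let $1\leq k<\infty$. Is there in {\sf ZFC} a separable compact space of dimension $k$ with property {\rm(W)}?
\end{question}

\end{document}
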